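\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}

\begin{document}

\title{Lih's Conjecture on Filters of Subsets via Alternating Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D05, 06A07}
\keywords{Sperner property, Lih's conjecture, filters, convex families,
symmetric chains, Kruskal--Katona theorem}

\begin{abstract}
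Lih conjectured in 1980 that the subsets of $\{1,\ldots,n\}$ containing at
least one member of a given family of $t$-sets always form a Sperner poset.
The conjecture is known to be true for $t=1$ and $t=2$, and false in general
for $t\geq 4$. We prove the remaining case $t=3$. In fact, we show that every
filter generated by sets of size at most $3$ is strongly Sperner. This is a
special case of a theorem on convex families in which every maximal member
has at least $n-3$ more elements than every minimal member. The proof reduces
each failure of Hall's condition to a single interval, and then compares two
such failures by cutting a Boolean lattice at an alternating binary word.
It follows that Lih's statement holds for the pair $(n,t)$ exactly when
$t\leq 3$ or $t\geq n-1$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A family of subsets of $[n]=\{1,\ldots,n\}$, ordered by inclusion, has the
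\emph{Sperner property} if no antichain in the family is larger than its
largest level. It has the \emph{strong Sperner property} if, for every
$\ell\geq 1$, no union of $\ell$ antichains is larger than the union of its
$\ell$ largest levels. The family of all subsets has both properties, by the
theorems of Sperner~\cite{Sperner} and Erd\H{o}s~\cite{Erdos}. The
books~\cite{Anderson,Engel} describe the theory that grew out of these
results.

Every nonempty family $\calF$ of subsets of $[n]$ generates a \emph{filter}
\begin{equation}\label{eq:filter}
 \langle\calF\rangle=\{X\subseteq[n]: E\subseteq X\mbox{ for some }E\in\calF\}.
\end{equation}
In 1980, Lih~\cite{Lih} conjectured that $\langle\calF\rangle$ has the Sperner
property whenever all members of $\calF$ have the same size $t$.

The known results depend sharply on $t$. Lih proved the case $t=1$.
Griggs~\cite{Griggs} showed that in this case the filter even has the LYM
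property and a nested chain decomposition, so that it is strongly Sperner.
Zhu~\cite{Zhu} found counterexamples with $t>n/2$, and Zha~\cite{Zha} found
counterexamples for every $t\geq 4$. Partial positive results for $t\leq 3$,
chiefly for odd $n$, date from the same period. For $t=2$,
Horrocks~\cite{Horrocks98} constructed nested chain decompositions when the
graph $\calF$ is Hamiltonian, and he then proved the Sperner property for all
graphs~\cite{Horrocks99}. Cheng and Lih~\cite{ChengLih} improved that proof.
To our knowledge, the case $t=3$ has remained open, and the strong Sperner
property has not been established in general even for $t=2$.

This paper settles both questions. Our main result,
Theorem~\ref{thm:main}, applies to any convex family $\calP$ of subsets of
$[n]$ such that
\begin{equation}\label{eq:hyp}
 |M|-|E|\geq n-3
 \quad\mbox{for all maximal $M\in\calP$ and all minimal $E\in\calP$.}
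\end{equation}
It says that every such family is strongly Sperner. The only maximal member of
a filter is $[n]$, so the theorem covers every filter generated by sets of
size at most $3$. In particular, \emph{Lih's conjecture is true for $t=3$}.
The number $3$ in~\eqref{eq:hyp} is best possible.

The idea of the proof is as follows. The central task is to show that, for any
two levels of $\calP$, the smaller one can be matched into the larger one
along inclusions. If this fails, then Hall's condition is violated on both
levels, by two families with no inclusions between them. Each violation can be
confined to a single interval of the Boolean lattice, and after this step the
shape of $\calP$ no longer matters. We compress the two families using the
Kruskal--Katona theorem. We then cut the lexicographic order at one of the
words $0101\cdots$ and $1010\cdots$. Each side of this cut is a disjoint union
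of intervals with a common center, and symmetric chains in these intervals
force both families to reach the cut. This produces a forbidden inclusion.
A theorem of Lehman and Ron~\cite{LehmanRon} lets us pass from matchings to
the strong Sperner property.

Section~\ref{sec:background} fixes notation and states the results that we
quote. Section~\ref{sec:matchings} constructs the matchings and proves the
main theorem. Section~\ref{sec:filters} returns to filters and determines all
pairs $(n,t)$ for which Lih's statement is true.

\section{Background}
\label{sec:background}

This section collects what we need about convex families, chains in intervals,
and shadows. We use the matching theorems of Hall and K\H{o}nig freely.

\subsection{Convex Families}
\label{subsec:convex}

Let $\calP$ be a family of subsets of $[n]$.

\begin{itemize}
\item For any integer $k$, the $k$th \emph{level} of $\calP$ is
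 $\calP_k=\{X\in\calP:|X|=k\}$. A level may be empty.
\item An \emph{$\ell$-family} in $\calP$ is a subfamily containing no chain of
 $\ell+1$ sets. Every union of $\ell$ antichains is an $\ell$-family.
\item The family $\calP$ is \emph{convex} if $X\subseteq Y\subseteq Z$ and
 $X,Z\in\calP$ imply $Y\in\calP$.
\item If $\calP$ is nonempty, we put
 \begin{align*}
  s(\calP)&=\max\{|E|: E\mbox{ is minimal in }\calP\},\\
  s^*(\calP)&=\max\{n-|M|: M\mbox{ is maximal in }\calP\}.
 \end{align*}
\end{itemize}

In this notation, condition~\eqref{eq:hyp} reads $s(\calP)+s^*(\calP)\leq 3$.

\begin{example}\label{ex:convex}
Each of the following families is convex and satisfies~\eqref{eq:hyp},
provided that it is nonempty.
\begin{enumerate}
\item[(a)] A filter generated by sets of size at most $3$. Here $s\leq 3$ and
 $s^*=0$.
\item[(b)] A simplicial complex on $[n]$, including the empty face, whose
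 facets all have at least $n-3$ vertices. Here $s=0$ and $s^*\leq 3$.
\item[(c)] The sets that contain an edge of a given graph on $[n]$ and omit at
 least one element of a given subset of $[n]$. Here $s\leq 2$ and $s^*\leq 1$.
\end{enumerate}
\end{example}

Let $\calA$ be a family of $k$-sets and $\calB$ a family of $k'$-sets, where
$k<k'$. We say that $\calA$ \emph{matches up} into $\calB$ if there is an
injection $\phi:\calA\to\calB$ with $X\subseteq\phi(X)$ for all $X\in\calA$.
We say that $\calB$ \emph{matches down} into $\calA$ if there is an injection
$\psi:\calB\to\calA$ with $\psi(X)\subseteq X$ for all $X\in\calB$.

\subsection{Chains in Intervals}
\label{subsec:chains}

For $I\subseteq J$, the \emph{interval} $[I,J]$ is
$\{X:I\subseteq X\subseteq J\}$, and its \emph{rank sum} is $|I|+|J|$.
A chain of sets is \emph{saturated} if the sizes of its members are consecutive
integers. By the symmetric chain theorem~\cite{BTK}, the interval $[I,J]$ can
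be partitioned into saturated chains, in each of which the sizes of the least
and greatest members add up to $|I|+|J|$.

\begin{lemma}\label{lem:intervals}
Let $k<k'$, and let $\calG$ be a disjoint union of intervals.
\begin{enumerate}
\item[(a)] If each of the intervals has rank sum at least $k+k'$, then
 $\calG_k$ matches up into $\calG_{k'}$.
\item[(b)] If each of the intervals has rank sum at most $k+k'$, then
 $\calG_{k'}$ matches down into $\calG_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition every interval into symmetric chains. In case (a), a chain through a
$k$-set starts at size at most $k$, so it ends at size at least $k'$. Send the
$k$-set to the $k'$-set on its chain. In case (b), a chain through a $k'$-set
starts at size at most $k$, and we send the $k'$-set to the $k$-set on its
chain.
\end{proof}

The next result turns a matching between distant levels into disjoint chains.
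The chains need not join $X$ to $\phi(X)$.

\begin{theorem}[Lehman and Ron~\cite{LehmanRon}]\label{thm:LR}
Let $\calA$ be a family of $k$-subsets of $[n]$ and $\calB$ a family of
$k'$-subsets of $[n]$, where $k<k'$. Suppose there is a bijection
$\phi:\calA\to\calB$ with $X\subseteq\phi(X)$ for all $X\in\calA$. Then there
are $|\calA|$ pairwise disjoint saturated chains, each starting in $\calA$ and
ending in $\calB$.
\end{theorem}

\subsection{Segments and Shadows}
\label{subsec:shadows}

Let $W=\{w_1,\ldots,w_N\}$ be a set with a fixed listing. We identify
$Y\subseteq W$ with the binary word whose $p$th letter is $1$ exactly when
$w_p\in Y$. We write $Y\prec Z$ if $Y$ has a $0$ and $Z$ has a $1$ in the first
position where the words differ. This is a total order on all subsets of $W$,
and complementation reverses it. On subsets of a fixed size, it is the usual
colexicographic order for $w_1>w_2>\cdots>w_N$.

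Let $\calG$ be a family of $r$-subsets of $W$. We write $\calG^-$ for the
family of the first $|\calG|$ $r$-subsets in the order $\prec$, and $\calG^+$
for the family of the last $|\calG|$ $r$-subsets. Such families are called
\emph{initial} and \emph{final segments}. For any integer $i$, let
$\partial_i\calG$ consist of the $i$-subsets of $W$ contained in some member of
$\calG$. Let $\nabla_i\calG$ consist of the $i$-subsets of $W$ containing some
member of $\calG$. These \emph{shadows} may be empty.

\begin{theorem}[Kruskal~\cite{Kruskal}, Katona~\cite{Katona}]\label{thm:KK}
For every $i$, the shadow $\partial_i(\calG^-)$ is an initial segment, the
shadow $\nabla_i(\calG^+)$ is a final segment, and
\[ |\partial_i(\calG^-)|\leq|\partial_i\calG|,\qquad
   |\nabla_i(\calG^+)|\leq|\nabla_i\calG|. \]
\end{theorem}

The statements about $\partial_i$ follow by iterating the usual case $i=r-1$,
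and those about $\nabla_i$ follow by taking complements. We also need to
compare sets of different sizes.

\begin{lemma}\label{lem:fill}
Suppose $Y,Z\subseteq W$ satisfy $Y\preceq Z$ and $|Y|\leq|Z|$. Then $Y$ is
contained in a set $Z'\subseteq W$ with $Z'\preceq Z$ and $|Z'|=|Z|$.
\end{lemma}
\begin{proof}
If $Y\subseteq Z$, take $Z'=Z$. Otherwise, let $p$ be the first position where
the words differ, so that $Y$ has a $0$ there and $Z$ has a $1$. Since
$Y\not\subseteq Z$, the word $Z$ has a $0$ after position $p$. Hence changing
all $0$s of $Y$ after position $p$ into $1$s gives a set of size at least
$|Z|$. Change just enough of them to reach size $|Z|$. The resulting set
contains $Y$ and precedes $Z$.
\end{proof}

\section{Matchings Between Levels}
\label{sec:matchings}

Section~\ref{subsec:obstructions} reduces failures of Hall's condition to local
obstructions, each lying in one interval. Sections~\ref{subsec:compression}
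and~\ref{subsec:cut} introduce the two tools for studying these obstructions.
Section~\ref{subsec:two-obstructions} shows that any two levels can be matched,
and Section~\ref{subsec:main} deduces the main theorem. Integers $k<k'$ are
fixed until Section~\ref{subsec:main}.

\subsection{Local Obstructions}
\label{subsec:obstructions}

\begin{definition}\label{def:obstruction}
Let $M,E\subseteq[n]$. An \emph{upper obstruction at $M$} is a family $\calA$
of $k$-sets in $[\emptyset,M]$ such that fewer than $|\calA|$ of the $k'$-sets
in $[\emptyset,M]$ contain a member of $\calA$. A \emph{lower obstruction at
$E$} is a family $\calB$ of $k'$-sets in $[E,[n]]$ such that fewer than
$|\calB|$ of the $k$-sets in $[E,[n]]$ are contained in a member of $\calB$.
We call $\calA$ and $\calB$ \emph{separated} if no member of $\calA$ is
contained in a member of $\calB$.
\end{definition}

Applying Lemma~\ref{lem:intervals} to $[\emptyset,M]$ and $[E,[n]]$, we find
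that
\begin{align}
 \mbox{an upper obstruction at $M$ requires }& k+k'>|M|;\label{eq:upper}\\
 \mbox{a lower obstruction at $E$ requires }& k+k'<n+|E|.\label{eq:lower}
\end{align}

\begin{lemma}\label{lem:localize}
Let $\calP$ be a convex family.
\begin{enumerate}
\item[(a)] Suppose $\calA\subseteq\calP_k$, and fewer than $|\calA|$ members of
 $\calP_{k'}$ contain a member of $\calA$. Then some subfamily of $\calA$ is an
 upper obstruction at a maximal member of $\calP$.
\item[(b)] Suppose $\calB\subseteq\calP_{k'}$, and fewer than $|\calB|$ members
 of $\calP_k$ are contained in a member of $\calB$. Then some subfamily of
 $\calB$ is a lower obstruction at a minimal member of $\calP$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the maximal members of $\calP$ as $M_1,M_2,\ldots$. For $X\in\calP$, let
$i(X)$ be the least $i$ with $X\subseteq M_i$. Put
$\calA^i=\{X\in\calA:i(X)=i\}$, and let $\calG^i$ be the family of $k'$-subsets
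of $M_i$ containing a member of $\calA^i$.

Suppose $X\in\calA^i$ and $X\subseteq X'\subseteq M_i$. Then $X'\in\calP$ by
convexity. Also $i(X')=i$, since an earlier maximal member containing $X'$
would contain $X$. So the families $\calG^i$ are pairwise disjoint subfamilies
of $\calP_{k'}$. The hypothesis gives
$\sum_i|\calG^i|<|\calA|=\sum_i|\calA^i|$, and therefore
$|\calG^i|<|\calA^i|$ for some $i$. This proves (a). Part (b) follows by taking
complements in $[n]$.
\end{proof}

\subsection{Compressing Two Obstructions}
\label{subsec:compression}

Let $\calA$ be an upper obstruction at $M$, and let $\calB$ be a lower
obstruction at $E$. We do not assume that $E\subseteq M$. Define
\begin{equation}\label{eq:WRR}
 W=M\setminus E,\qquad R=M\cap E,\qquad R'=[n]\setminus(M\cup E).
\end{equation}
Then $M$ is the disjoint union of $W$ and $R$, while $[n]$ is the disjoint
union of $E$, $W$, and $R'$. Fix any listing of $W$. For $S\subseteq R$ and
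$T\subseteq R'$, define the \emph{sections}
\begin{align*}
 \calA(S)&=\{Y\subseteq W: Y\cup S\in\calA\},\\
 \calB(T)&=\{Z\subseteq W: E\cup Z\cup T\in\calB\}.
\end{align*}
The members of a given section all have the same size. We say that the pair
$(\calA,\calB)$ is \emph{compressed} if every $\calA(S)$ is a final segment and
every $\calB(T)$ is an initial segment. Since $S\subseteq E$, we have
\begin{equation}\label{eq:inclusion}
 Y\cup S\subseteq E\cup Z\cup T\quad\Longleftrightarrow\quad Y\subseteq Z
\end{equation}
for all $Y,Z\subseteq W$.

\begin{lemma}\label{lem:compress}
If there are separated upper and lower obstructions at $M$ and $E$, then there
is such a pair that is compressed.
\end{lemma}
\begin{proof}
Replace every $\calA(S)$ by $\calA(S)^+$ and every $\calB(T)$ by $\calB(T)^-$.
This does not change $|\calA|$ or $|\calB|$.

Fix $S'\subseteq R$. The $k'$-subsets of $M$ that meet $R$ in $S'$ and contain
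a member of $\calA$ correspond to the members of
\[ \bigcup_{S\subseteq S'}\nabla_{k'-|S'|}\,\calA(S). \]
By Theorem~\ref{thm:KK}, the replacement does not enlarge any term of this
union. It also turns the terms into final segments, which are nested. So the
new union equals its largest term, and it is no larger than the old union.
Summing over $S'$ shows that the new $\calA$ is an upper obstruction at $M$.
The same reasoning, applied for each $T'\subseteq R'$ to
\[ \bigcup_{T'\subseteq T\subseteq R'}\partial_{k-|E|-|T'|}\,\calB(T), \]
shows that the new $\calB$ is a lower obstruction at $E$.

It remains to check separation. Fix $S$ and $T$, and put $i=k-|S|$.
By~\eqref{eq:inclusion}, the original families $\calA(S)$ and
$\partial_i\calB(T)$ are disjoint. Theorem~\ref{thm:KK} then gives
\[ |\calA(S)^+|+|\partial_i(\calB(T)^-)|
   \leq|\calA(S)|+|\partial_i\calB(T)|\leq\binom{|W|}{i}. \]
The two families on the left are a final segment and an initial segment of the
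$i$-subsets of $W$, so they are disjoint. By~\eqref{eq:inclusion}, the new pair
is separated.
\end{proof}

\subsection{Alternating Cuts}
\label{subsec:cut}

Define two subsets of $W$ by the following words of length $|W|$:
\[ \theta_1=010101\cdots,\qquad \theta_2=101010\cdots. \]
The same alternating pattern lies behind the classical threshold
$\sum_{i=1}^r\binom{2i-1}{i}$, up to which a family of $r$-sets is no larger
than its shadow in level $r-1$; see~\cite{Anderson,Katona}. We need a
description of both sides of the cut on all levels at once.

\begin{lemma}\label{lem:cut}
Let $h\in\{1,2\}$.
\begin{enumerate}
\item[(a)] The family $\{Y\subseteq W:Y\succ\theta_h\}$ is a disjoint union of
 intervals of rank sum $|W|+h$.
\item[(b)] The family $\{Z\subseteq W:Z\prec\theta_h\}$ is a disjoint union of
 intervals of rank sum $|W|+h-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The words with a given prefix form an interval. If the prefix has $a$ ones and
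$b$ zeros, the rank sum of this interval is $|W|+a-b$. Group the words other
than $\theta_h$ by the first position where they differ from $\theta_h$. The
resulting prefixes are listed below, where $i\geq 0$ and only prefixes of
length at most $|W|$ occur.
\begin{center}
\begin{tabular}{c|cc|cc}
 & words $\succ\theta_h$ & $a-b$ & words $\prec\theta_h$ & $a-b$\\\hline
$h=1$ & $(01)^i1$ & $1$ & $(01)^i00$ & $-2$\\
$h=2$ & $(10)^i11$ & $2$ & $(10)^i0$ & $-1$
\end{tabular}
\end{center}
In each row, $a-b=h$ above the cut and $a-b=h-3$ below it.
\end{proof}

The following small case shows how the cut is used.

\begin{example}\label{ex:cut}
Take $n=6$, $k=3$, $k'=4$, $M=[6]$, and $E=\{4,5,6\}$. List $W$ as $1,2,3$, so
that $\theta_1=010$. The only $3$-set containing $E$ is $E$ itself. Hence a
lower obstruction at $E$ has at least two members. After compression, it
includes $E\cup\{3\}$ and $E\cup\{2\}$, which correspond to the words $001$ and
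$010$. A $3$-set contained in neither of these must meet $W$ in a word that
follows $\theta_1$. So it belongs to one of the disjoint intervals
\[ [\{1\},\{1,2,3,4,5,6\}]\quad\mbox{and}\quad[\{2,3\},\{2,3,4,5,6\}]. \]
Both have rank sum $7=k+k'$. By Lemma~\ref{lem:intervals}, no family of such
$3$-sets is an upper obstruction.
\end{example}

\subsection{Matching Two Levels}
\label{subsec:two-obstructions}

\begin{proposition}\label{prop:key}
Suppose $M,E\subseteq[n]$ satisfy $|M|-|E|\geq n-3$. Then an upper obstruction
at $M$ and a lower obstruction at $E$ are never separated.
\end{proposition}
\begin{proof}
Assume that $\calA$ and $\calB$ are separated obstructions at $M$ and $E$.
By Lemma~\ref{lem:compress}, we may take the pair to be compressed. With the
notation~\eqref{eq:WRR}, put
\begin{equation}\label{eq:d}
 d=n+|E|-|M|=2|E|+|R'|-|R|,\qquad h=k+k'-|M|.
\end{equation}
We have $d\leq 3$ by hypothesis, and $0<h<d$ by~\eqref{eq:upper}
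and~\eqref{eq:lower}. So $h\in\{1,2\}$.

\emph{Step 1.} We show that some section of $\calA$ has a member $Y$ with
\begin{equation}\label{eq:Y}
 Y\preceq\theta_h\quad\mbox{and}\quad 2|Y|+|R|\leq k+k'-1.
\end{equation}
Partition $[\emptyset,M]$ into intervals of two kinds. Each interval $[I,J]$ in
Lemma~\ref{lem:cut}(a) gives an interval $[I,J\cup R]$ of the first kind, with
rank sum
\[ |W|+h+|R|=|M|+h=k+k'. \]
Each $Y\preceq\theta_h$ gives an interval $[Y,Y\cup R]$ of the second kind,
with rank sum $2|Y|+|R|$. If every member of $\calA$ lay in an interval of rank
sum at least $k+k'$, then Lemma~\ref{lem:intervals}(a) would match $\calA$ up
into the $k'$-subsets of $M$. This is impossible for an upper obstruction. So
some member lies in an interval of the second kind whose rank sum is less than
$k+k'$, which gives~\eqref{eq:Y}.

\emph{Step 2.} We show that some section of $\calB$ has a member $Z$ with
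\begin{equation}\label{eq:Z}
 Z\succeq\theta_h\quad\mbox{and}\quad 2|Z|+2|E|+|R'|\geq k+k'+1.
\end{equation}
This time we partition $[E,[n]]$. Each interval $[I,J]$ in
Lemma~\ref{lem:cut}(b) gives an interval $[E\cup I,E\cup J\cup R']$, with rank
sum
\[ 2|E|+|W|+h-3+|R'|=n+|E|+h-3=k+k'+d-3\leq k+k'. \]
Each $Z\succeq\theta_h$ gives an interval $[E\cup Z,E\cup Z\cup R']$, with rank
sum $2|Z|+2|E|+|R'|$. Since $\calB$ is a lower obstruction,
Lemma~\ref{lem:intervals}(b) shows that one of its members lies in an interval
of rank sum greater than $k+k'$. This gives~\eqref{eq:Z}.

\emph{Step 3.} We find an inclusion between $\calA$ and $\calB$.
Combining~\eqref{eq:d}, \eqref{eq:Y}, and~\eqref{eq:Z}, we get
\[ 2(|Y|-|Z|)\leq 2|E|+|R'|-|R|-2=d-2\leq 1. \]
Thus $|Y|\leq|Z|$. Also $Y\preceq\theta_h\preceq Z$. By Lemma~\ref{lem:fill},
the set $Y$ is contained in some $Z'\preceq Z$ with $|Z'|=|Z|$. The section of
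$\calB$ containing $Z$ is an initial segment, so it contains $Z'$.
By~\eqref{eq:inclusion}, a member of $\calA$ is contained in a member of
$\calB$. This contradicts separation.
\end{proof}

\begin{proposition}\label{prop:match}
Let $\calP$ be a nonempty convex family, and let $k<k'$ be integers.
\begin{enumerate}
\item[(a)] If $k+k'\leq n-s^*(\calP)$, then $\calP_k$ matches up into
 $\calP_{k'}$.
\item[(b)] If $k+k'\geq n+s(\calP)$, then $\calP_{k'}$ matches down into
 $\calP_k$.
\item[(c)] If $s(\calP)+s^*(\calP)\leq 3$, then $\calP_k$ matches up into
 $\calP_{k'}$ or $\calP_{k'}$ matches down into $\calP_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
If the matching in (a) does not exist, then Hall's theorem and
Lemma~\ref{lem:localize}(a) give an upper obstruction at a maximal member $M$.
By~\eqref{eq:upper}, we get $k+k'>|M|\geq n-s^*(\calP)$. Part (b) follows in
the same way from Lemma~\ref{lem:localize}(b) and~\eqref{eq:lower}.

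For (c), consider the bipartite graph of inclusions between $\calP_k$ and
$\calP_{k'}$. Suppose that a largest matching has size $\nu$ smaller than both
$|\calP_k|$ and $|\calP_{k'}|$. By K\H{o}nig's theorem, there are separated
families $\calA\subseteq\calP_k$ and $\calB\subseteq\calP_{k'}$ with
\[ |\calA|+|\calB|=|\calP_k|+|\calP_{k'}|-\nu
   >\max(|\calP_k|,|\calP_{k'}|). \]
All neighbors of $\calA$ lie in $\calP_{k'}\setminus\calB$, which has fewer
than $|\calA|$ members. All neighbors of $\calB$ lie in
$\calP_k\setminus\calA$, which has fewer than $|\calB|$ members.
By Lemma~\ref{lem:localize}, the family $\calA$ contains an upper obstruction
at a maximal member $M$, and $\calB$ contains a lower obstruction at a minimal
member $E$. These obstructions are separated, and $|M|-|E|\geq n-3$. This
contradicts Proposition~\ref{prop:key}.
\end{proof}

\subsection{The Strong Sperner Property}
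\label{subsec:main}

We can now prove the main result. The passage from $\ell$-families to
antichains in a product with a chain is the device used by Saks~\cite{Saks}.

\begin{theorem}\label{thm:main}
Let $\calP$ be a nonempty convex family of subsets of $[n]$ with
$s(\calP)+s^*(\calP)\leq 3$. For every $\ell\geq 1$, the maximum size of an
$\ell$-family in $\calP$ is
\[ \max_k\,\bigl(|\calP_k|+|\calP_{k+1}|+\cdots+|\calP_{k+\ell-1}|\bigr). \]
In particular, $\calP$ is strongly Sperner. Moreover, the sizes of the levels
of $\calP$ form a unimodal sequence.
\end{theorem}
\begin{proof}
Any $\ell$ levels form an $\ell$-family, so only the upper bound needs proof.
Give $\calQ=\calP\times\{0,1,\ldots,\ell-1\}$ the product order, and define
\[ \calQ^k=\{(X,i)\in\calQ:|X|+i=k+\ell-1\}. \]
The sets $\calQ^k$ partition $\calQ$, and
$|\calQ^k|=|\calP_k|+\cdots+|\calP_{k+\ell-1}|$. Call an integer $k$
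\emph{rising} if $\calP_k$ matches up into $\calP_{k+\ell}$, and \emph{falling}
if $\calP_{k+\ell}$ matches down into $\calP_k$.

\emph{Step 1.} We find $k_0$ such that every $k<k_0$ is rising and every
$k\geq k_0$ is falling. Let $k_1$ be the least integer with
$2k_1+\ell>n-s^*(\calP)$. Every $k<k_1$ is rising, by
Proposition~\ref{prop:match}(a). For $k>k_1$, we have
\[ 2k+\ell\geq n-s^*(\calP)+3\geq n+s(\calP), \]
so $k$ is falling, by Proposition~\ref{prop:match}(b). By part (c) of the same
proposition, $k_1$ itself is rising or falling. Take $k_0=k_1+1$ if it is
rising, and $k_0=k_1$ otherwise.

\emph{Step 2.} We construct injections between consecutive sets $\calQ^k$.
Suppose $k$ is rising. By Theorem~\ref{thm:LR}, there are pairwise disjoint
saturated chains from level $k$ to level $k+\ell$ of $\calP$ that cover
$\calP_k$. They lie in $\calP$ by convexity. Let $(X,i)\in\calQ^k$, so that
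$k\leq|X|<k+\ell$. If $X$ lies on one of the chains, send $(X,i)$ to $(X',i)$,
where $X'$ is the successor of $X$ on that chain. Otherwise $|X|>k$, so
$i<\ell-1$, and we send $(X,i)$ to $(X,i+1)$. The first coordinate of the image
lies on a chain in the first case and on no chain in the second. So we have
an injection $\calQ^k\to\calQ^{k+1}$ that sends each element to a larger one.

Suppose instead that $k$ is falling. Now Theorem~\ref{thm:LR} gives such chains
covering $\calP_{k+\ell}$. Let $(X,i)\in\calQ^{k+1}$, so that
$k<|X|\leq k+\ell$. If $X$ lies on a chain, replace $X$ by its predecessor on
that chain. Otherwise $|X|<k+\ell$, so $i>0$, and we replace $i$ by $i-1$. This
is an injection $\calQ^{k+1}\to\calQ^k$ that sends each element to a smaller
one.

\emph{Step 3.} We join these injections into chains. Use the upward injection
for each $k<k_0$ and the downward injection for each $k\geq k_0$. Following
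them takes every element of $\calQ$ to an element of $\calQ^{k_0}$. By
injectivity, the elements that arrive at a given member of $\calQ^{k_0}$ form a
chain. So $\calQ$ is a union of $|\calQ^{k_0}|$ chains, and no antichain in
$\calQ$ has more than $|\calQ^{k_0}|$ elements.

\emph{Step 4.} We bound the size of an $\ell$-family $\calG$ in $\calP$. For
$X\in\calG$, let $g(X)$ be the largest number of sets in a chain of members of
$\calG$ that properly contain $X$. Then $0\leq g(X)\leq\ell-1$, and
$X\subsetneq X'$ in $\calG$ implies $g(X)>g(X')$. So the pairs $(X,g(X))$ form
an antichain in $\calQ$, and $|\calG|\leq|\calQ^{k_0}|$, as required.

Finally, Step~1 with $\ell=1$ shows that the sizes of the levels weakly increase
up to $k_0$ and weakly decrease afterward.
\end{proof}

\section{Filters Generated by $t$-Sets}
\label{sec:filters}

This section applies Theorem~\ref{thm:main} to Lih's problem. We first give
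counterexamples for all $t$ with $4\leq t\leq n-2$. Counterexamples with
$t\geq 4$ are due to Zhu~\cite{Zhu} and Zha~\cite{Zha}; we include short
constructions only to make the classification self-contained.

\subsection{Counterexamples for $4\leq t\leq n-2$}
\label{subsec:counter}

Suppose a filter $\calP$ is the disjoint union of a filter $\calU$ and a family
$\calD$. For $i<j$, the family $\calU_i\cup\calD_j$ is an antichain. Suppose
also that every largest level of $\calU$ lies strictly below every largest
level of $\calD$. Choosing $\calU_i$ and $\calD_j$ to be largest levels, we get
$|\calU_i|+|\calD_j|>|\calU_r|+|\calD_r|$ for all $r$. So $\calP$ is not
Sperner. The first two examples use this observation.

\begin{example}\label{ex:one}
Let $t\geq 4$ and $n\geq t+3$, and assume that $t\geq 5$ or $n$ is odd. Let
$\calF$ consist of $[t]$ and all $t$-sets containing $n$. Then
$\langle\calF\rangle$ is the disjoint union of
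\[ \calU=\{X: n\in X,\ |X|\geq t\}\quad\mbox{and}\quad
   \calD=[\,[t],[n-1]\,]. \]
For $i\geq t$, we have $|\calU_i|=\binom{n-1}{i-1}$. So the largest levels of
$\calU$ have index at most $\max(t,\lfloor n/2\rfloor+1)$. The largest levels
of $\calD$ have index at least $\lfloor(n+t-1)/2\rfloor$. This number exceeds
$t$ because $n\geq t+3$. It exceeds $\lfloor n/2\rfloor+1$ because $t\geq 5$,
or else $t=4$ and $n$ is odd. Hence $\langle\calF\rangle$ is not Sperner.
\end{example}

\begin{example}\label{ex:two}
Let $t=4$ and $n=2m\geq 8$. Let $\calF$ consist of $[4]$ and all $4$-sets that
meet $\{n-1,n\}$. Take $\calU$ to be the family of sets of size at least $4$
that meet $\{n-1,n\}$, and take $\calD=[\,[4],[n-2]\,]$. For $i\geq 4$,
\[ |\calU_i|=\binom{2m-1}{i-1}+\binom{2m-2}{i-1}. \]
Thus $|\calU_i|<|\calU_m|$ for $i>m$. The unique largest level of $\calD$ has
index $m+1$. Hence $\langle\calF\rangle$ is not Sperner.
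\end{example}

\begin{example}\label{ex:three}
Let $n=t+2\geq 6$. Let $\calF$ consist of the complements of the six
$2$-subsets of $[4]$, together with the complement of $\{5,6\}$. The nonempty
levels of $\langle\calF\rangle$ have sizes $7$, $6$, and $1$. The first six
generators and the complements of $\{5\}$ and $\{6\}$ form an antichain of size
$8$.
\end{example}

The examples with $t=4$ also show that $3$ cannot be replaced by $4$ in
Theorem~\ref{thm:main}.

\subsection{The Classification}
\label{subsec:classification}

\begin{theorem}\label{thm:lih}
For $1\leq t\leq n$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] Every filter generated by a nonempty family of $t$-subsets of $[n]$
 is Sperner.
\item[(b)] Every such filter is strongly Sperner.
\item[(c)] Either $t\leq 3$ or $t\geq n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (b) implies (a). Examples~\ref{ex:one}, \ref{ex:two},
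and~\ref{ex:three} cover all pairs with $4\leq t\leq n-2$, so (a) implies (c).
Assume (c). If $t\leq 3$, then (b) follows from Theorem~\ref{thm:main} and
Example~\ref{ex:convex}(a). If $t\geq n-1$, the filter consists of the set
$[n]$ and at most one other level, and (b) is immediate.
\end{proof}

For $t\leq 3$, Step~1 of the proof of Theorem~\ref{thm:main} also locates a
largest antichain. It is one of the two levels with indices
$\lceil n/2\rceil$ and $\lceil n/2\rceil+1$.

\subsection{Stronger Properties}
\label{subsec:stronger}

The LYM property states that $\sum_k|\calG_k|/|\calP_k|\leq 1$ for every
antichain $\calG$ in $\calP$, where the sum runs over the nonempty levels of
$\calP$. It implies the strong Sperner property, and Griggs~\cite{Griggs}
proved it for $t=1$. The next example shows that Theorem~\ref{thm:main} cannot
be obtained in this way.

\begin{example}
Let $n=5$, and let $\calP$ be generated by $\{2,3\}$ and the four pairs
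containing $1$. Then $|\calP_2|=5$ and $|\calP_3|=8$. The four pairs containing
$1$ form an antichain together with $\{2,3,4\}$ and $\{2,3,5\}$, and
$4/5+2/8>1$.
\end{example}

The chains in our proof depend on $\ell$. We do not know whether every filter
generated by sets of size at most $3$ has a nested chain decomposition, as it
does in the cases treated in~\cite{Griggs,Horrocks98}.

\end{document}
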